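\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\cP{{\mathcal P}}
\newcommand\one{\mathbf{1}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Lm[1]{Lemma~\ref{l:#1}}
\newcommand\Th[1]{Theorem~\ref{t:#1}}
\newcommand\Pp[1]{Proposition~\ref{p:#1}}

\begin{document}

\title{Percolation Thresholds of the Secrecy Graph\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the secrecy graph, nodes and eavesdroppers form independent Poisson processes of intensities $1$ and $\lambda$ in $\R^d$, and each node sends an edge to every node that is nearer than its nearest eavesdropper. Sarkar and Haenggi proved that, for $\lambda<1$, the out-percolation probability tends to $1-\lambda$ as $d\to\infty$, and suggested that the threshold $\lambda_{{\bf O},d}$ tends to $1$ exponentially fast. We prove that
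\[
1-\lambda_{{\bf O},d}\sim\tfrac49\sqrt{2\pi/d}\,(3/4)^{d/2}.
\]
More precisely, $1-\lambda_{{\bf O},d}$ is an explicit integral plus a term of size $(16/27+o(1))^{d/2}$. Up to an error of at most that size, uniformly in $\lambda$, the percolation probability is $\max\{0,1-\lambda/\lambda_{{\bf O},d}\}$. We also find the limits of the bidirectional and undirected thresholds.
\end{abstract}

\section{Introduction}

The secrecy graph was introduced by Haenggi~\cite{Hae} to describe the links of a wireless network that can be used without being overheard. Pinto and Win~\cite{PW} showed that it has a non-trivial percolation transition in the plane, and Sarkar and Haenggi~\cite{SH} gave bounds on the various thresholds.

The main theorem of~\cite{SH} concerns high dimensions. It says that the probability that a node can reach infinitely many others converges to the survival probability of a geometric branching process. Its authors asked what happens when that branching process is critical, and suggested that the out-percolation threshold approaches its limit exponentially fast. We know of no earlier estimate of the rate.

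Here we confirm this suggestion, and find the exact asymptotics of the distance to the limit and the exponential order of the next term. In particular, the graph is strictly subcritical in high dimensions when the branching process is critical. We obtain the percolation probability to the same accuracy for all intensities at once. The method also gives the limits of two other thresholds.

\section{Model}

We write $|\cdot|$ for Lebesgue measure on $\R^d$, normalized so that $|B(x,r)|=r^d$. All spatial integrals and intensities refer to this measure; by scaling, this does not affect the graph. The {\em black} points $\cP$ and the {\em red} points $\cP'$ are independent Poisson processes of intensities $1$ and $\lambda$. The graph $\vec G_{\rm sec}$ has an edge from $x\in\cP$ to another point $y\in\cP$ when $\|x-y\|<\dist(x,\cP')$. To study a typical vertex we add a black point at $0$. Expected sums over tuples of distinct Poisson points are computed by the Mecke formula~\cite{LP}.

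The mean outdegree is $1/\lambda$. The mean number of out-neighbours of $0$ that have the same nearest red point as $0$ is, by scaling, $\kappa_d/\lambda$, where
\begin{equation}\label{kappa}
\kappa_d=\iint_{\|y\|<\|z\|}e^{-U(y,z)}\,dy\,dz,\qquad U(y,z)=|B(0,\|z\|)\cup B(y,\|y-z\|)|.
\end{equation}
So $\kappa_d$ is the proportion of edges whose ends share their nearest eavesdropper.

\begin{theorem}\label{t:kappa}
As $d\to\infty$, $\kappa_d\sim\frac49\sqrt{2\pi/d}\,(3/4)^{d/2}$.
\end{theorem}
\begin{proof}
Put $u=\|y\|^d$, $v=\|z\|^d$ and $w=\|y-z\|^d$. The angle $\varphi$ between $y$ and $z$ has density $c_d\sin^{d-2}\varphi$, where $c_d\sim\sqrt{d/2\pi}$. We change variable from $\varphi$ to $w$ by the cosine rule, and then apply the sine rule. The measure $dy\,dz$ becomes
\[
\frac{c_d}{d}\,\frac{(\sin\varphi/\|y-z\|)^{d-3}}{\|y\|\,\|z\|\,\|y-z\|}\,du\,dv\,dw
=\frac{c_d}{d}\,P^{d/3-1}(uvw)^{-1/3}\,du\,dv\,dw,
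\]
where $P$ is the product of the sines of the angles of the triangle $0yz$. The maximum of $P$ is $(\sqrt3/2)^3$, attained by equilateral triangles. For fixed $u,v,w$ the sides are $1+O(1/d)$, so $P$ is within $O(d^{-2})$ of its maximum, and $U\to v+w$. Since $U\ge\max\{v,w\}$, dominated convergence gives
\[
\kappa_d\sim\frac{c_d}{d}\Bigl(\frac{\sqrt3}{2}\Bigr)^{d-3}\iiint_{u<v}(uvw)^{-1/3}e^{-v-w}\,du\,dv\,dw .
\]
The integral equals $\frac12\Gamma(\frac13)\Gamma(\frac23)=\pi/\sqrt3$.
\end{proof}

\section{Percolation}

Let $\theta_{{\bf O},d}(\lambda)$ be the probability that infinitely many vertices can be reached from $0$ by directed paths. It is non-increasing in $\lambda$, and we set $\lambda_{{\bf O},d}=\sup\{\lambda:\theta_{{\bf O},d}(\lambda)>0\}$. As in~\cite{BB,SH}, the thresholds $\lambda_{{\bf B},d}$ and $\lambda_{{\bf U},d}$ are defined in the same way, for the undirected graphs in which $xy$ is an edge when both, respectively at least one, of its orientations lie in $\vec G_{\rm sec}$.

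Theorem 4 of~\cite{SH} states that $\theta_{{\bf O},d}(\lambda)=0$ for $\lambda\ge1$, and that $\theta_{{\bf O},d}(\lambda)\to1-\lambda$ for each fixed $\lambda<1$. Our main result is the following.

\begin{theorem}\label{t:main}
As $d\to\infty$,
\[
\lambda_{{\bf O},d}=1-\kappa_d-\left(\tfrac{16}{27}+o(1)\right)^{d/2}
\]
and
\[
\sup_{\lambda>0}\left|\theta_{{\bf O},d}(\lambda)-\max\Bigl\{0,1-\frac{\lambda}{\lambda_{{\bf O},d}}\Bigr\}\right|\le\left(\tfrac{16}{27}+o(1)\right)^{d/2}.
\]
\end{theorem}

As $16/27<3/4$, it follows that $1-\lambda_{{\bf O},d}\sim\kappa_d$, and that $1-\lambda-\theta_{{\bf O},d}(\lambda)\sim\lambda\kappa_d$ for each fixed $\lambda<1$.

The proof in~\cite{SH} follows H\"aggstr\"om and Meester~\cite{HM} and Penrose~\cite{Pen}. It explores the cluster by growing balls, projects onto the plane, and compares with lattice percolation. We keep these three ideas. However, that proof follows the branching process for boundedly many generations at a time, and we need exponentially many. The closest result of comparable precision is due to Dickson and Heydenreich~\cite{DH}. They expanded the critical intensity of the random connection model, including the Gilbert model, in terms of exponentially small integrals over short cycles. Their proof rests on the lace expansion for a model whose edges are independent given the vertices. That independence fails here, and we argue directly.

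The reason for the formula is as follows. A ball growing through unexplored space collects on average $1/\lambda$ new black points for each new red point. The cluster therefore falls behind the branching process only when a ball is stopped by a red point that is already known. Nearly always this is the point that stopped the parent's ball, which gives $\kappa_d$. The next contribution comes from cycles of length four.

\subsection{Volume estimates}

Throughout, $d$ is large, $\lambda\le2$, and $C,c$ are positive absolute constants. We write $f\preceq g$ if $f\le e^{o(d)}g$, where the $o(d)$ depends on $d$ alone. Set
\begin{gather*}
\kappa=\kappa_d,\qquad \beta=(3/4)^{d/2},\qquad q=(16/27)^{d/2},\qquad n=4^d,\qquad R=d^{1/8},\\
L=d^3,\qquad \ell=L^{1/d},\qquad D=9L,\qquad k=\lceil\sqrt d\,\rceil,\qquad N=(D+2)^{2k}.
\end{gather*}
Then $\ell\to1$, $N\preceq1$, $\kappa\le\beta$ and $\beta^2\le e^{-d/40}q$. Let $h_m$ be the $m$-fold convolution of the indicator function of $B(0,\ell)$.

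\begin{lemma}\label{l:vol}
We have $h_2(x)\le(\ell^2-\|x\|^2/4)_+^{d/2}$. For $m\le3k$,
\begin{align*}
\sup h_m&\preceq\beta\quad(m\ge3),&\sup h_m&\preceq q\quad(m\ge4),\\
\int_{B(0,\ell)}h_2h_m&\preceq\beta^2\quad(m\ge2),&R^d\sup h_m&\le d^{-d/10}\quad(m\ge k).
\end{align*}
\end{lemma}
\begin{proof}
The first bound comes from enclosing $B(0,\ell)\cap B(x,\ell)$ in a ball about $x/2$. Each $h_m$ is radially non-increasing, and $\sup h_{m+1}\le L\sup h_m$. For the next three bounds it is therefore enough to estimate $h_3(0)=\int_{B(0,\ell)}h_2$, $h_4(0)=\int h_2^2$ and $\int_{B(0,\ell)}h_2^2$. We use polar coordinates and, respectively,
\[
\max_{0\le s\le1}s(1-\tfrac s4)=\tfrac34,\qquad
\max_{0\le s\le4}s(1-\tfrac s4)^2=\tfrac{16}{27},\qquad
\max_{0\le s\le1}s(1-\tfrac s4)^2=\tfrac9{16}.
\]
Finally, $h_1(x)\le\exp(d/2-d\|x\|^2/2\ell^2)$, and this Gaussian has integral at most $C\sqrt dL$. Convolving it $k$ times gives $\sup h_k\preceq(e/k)^{d/2}$, which implies the last bound.
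\end{proof}

\begin{lemma}\label{l:rot}
Let $\Theta$ be a uniformly random rotation about $0$. Then
\[
\Prb(\|\Theta x-y\|\le r)\le\bigl(r/\max\{\|x\|,\|y\|\}\bigr)^{d-1}.
\]
If $\|x\|,\|y\|\ge3/4$, then also $\Prb(\|\Theta x-y\|\le\ell)\le0.999^d$.
\end{lemma}
\begin{proof}
A spherical cap of angular radius $\varphi\le\pi/2$ has relative area at most $\sin^{d-1}\varphi$. In the first case we may assume that the ratio is less than $1$. The angle between $\Theta x$ and $y$ must then be acute, with sine at most that ratio. In the second case its cosine must be at least $1-\ell^2/(2\|x\|\|y\|)\ge0.1$.
\end{proof}

\subsection{Growing the cluster (\cite{HM},~\cite{Pen},~\cite{SH})}

To {\em scan} a black point $x$ is to grow a ball about it, revealing both processes. A {\em full scan} stops at radius $\ell$. An {\em out-scan} stops at radius $\min\{\ell,\dist(x,\cP')\}$, and we write $B_x$ for its ball. The newly discovered points, of either colour, are the {\em children} of $x$. We always write $A$ for the union of the closed balls scanned so far. Given the past, the two processes outside $A$ are still independent Poisson processes.

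A {\em search} starts from the root $0$ and scans some of the black points that it discovers, each at most once and in order of generation. It stops after $\tau\le n$ scans. Its decisions depend only on what it has seen, and commute with rotations. The discovered points form a tree, which we call {\em regular} if
\begin{enumerate}
\item[(R1)] no point has more than $D$ children;
\item[(R2)] any two points are at least $1/10$ apart;
\item[(R3)] any two points at tree distance more than $2k$ are at least $R$ apart.
\end{enumerate}
In a regular tree, at most $N$ points lie at distance less than $R$ from any given point of the tree.

\begin{lemma}\label{l:tree}
For any search, any $1\le m\le2k$ and any radial function $f\ge0$,
\begin{equation}\label{count}
\E\sum_{v,v'\text{ at tree distance }m}f(v-v')\preceq\E\tau\int fh_m .
\end{equation}
The probability that the tree is irregular, or has another point within $3/4$ of its root, is $\preceq\beta^2$.
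\end{lemma}
\begin{proof}
Condition on the past just before the top vertex of the path from $v$ to $v'$ is scanned. The other $m$ vertices of the path are distinct Poisson points outside $A$, and consecutive vertices are within $\ell$ of each other. By the Mecke formula, each scan contributes at most $(m+1)3^m\int fh_m$. This gives~\eqref{count}.

Condition (R1) fails with probability at most $ne^{-L}$. By~\eqref{count}, (R2) fails for a pair at tree distance at most $2k$ with probability $\preceq n10^{-d}\le\beta^2$. Similarly, a point of generations $1$ to $2k$ lies within $3/4$ of the root with probability $\preceq(3/4)^d=\beta^2$.

Suppose that $v,v'$ violate (R3), and that the generation of $v$ is at least that of $v'$. Let $x$ be the ancestor of $v$ lying $k$ generations above it. Then $x$ is not on the path from the root to $v'$. Let $x'$ be the last point of that path to be discovered before $x$ is scanned. It lies $i\le k$ generations above $v'$. The $k+i$ points leading down from $x$ to $v$ and from $x'$ to $v'$ are distinct, and are undiscovered at that time. So, for given $x,x'$ and $i$, the conditional expected number of such pairs is at most $3^{2k}R^d\sup h_{k+i}$. There are on average $e^{O(d)}$ choices of $x,x'$ and $i$, and \Lm{vol} completes the proof.
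\end{proof}

We now look at one out-scan in detail, assuming that all earlier scans were out-scans. Such a scan produces at most one red child. Put
\[
w(x,y,z)=|B(y,\|y-z\|)\setminus B(x,\|x-z\|)|\quad\text{if }\|y-z\|<\ell,
\]
and $w(x,y,z)=\infty$ otherwise. If a black point $y$ has parent $x$ and red sibling $z$, let $w(y)=w(x,y,z)$. If it has no red sibling, let $w(y)=\infty$. We call $y$ {\em close} if $w(y)<\infty$.

Suppose that $x$ is about to be scanned. Let $\rho$ be the smaller of $\ell$ and the distance from $x$ to the discovered red points, and put
\[
u=|B(x,\rho)\setminus A|,\qquad b=|B(x,\ell)\cap A|,\qquad V(z)=|B(x,\|z-x\|)\setminus A|.
\]
Note that $u\le w(x)$. With probability $e^{-\lambda u}$ there is no red child, and $B_x=B(x,\rho)$. A red child appears at $z\in B(x,\rho)\setminus A$ with density $\lambda e^{-\lambda V(z)}$. Given the red points, the black children form a unit Poisson process on $B_x\setminus A$. Define
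\[
S_a(z)=\int_{B(x,\|z-x\|)\setminus A}e^{-aw(x,y,z)}\,dy,\qquad
T_a=\int_{B(x,\rho)\setminus A}e^{-aV(z)}S_a(z)\,dz .
\]
Then, conditionally on the past,
\begin{equation}\label{one}
\E|B_x\setminus A|=\frac{1-e^{-\lambda u}}{\lambda},\qquad \E\int_{B_x\setminus A}e^{-\lambda w(y)}\,dy=\lambda T_\lambda .
\end{equation}
Let $g(v)=\int_{B(0,\ell)\cap B(v,\ell)}h_2$. By \Lm{vol},
\begin{equation}\label{g}
\int gh_m=\int_{B(0,\ell)}h_2h_{m+1}\preceq\beta^2\qquad(1\le m\le2k).
\end{equation}

\begin{lemma}\label{l:tri}
For $\frac12\le a\le1$ we have $\kappa a^{-2}-C\Delta\le T_a\le e^b\kappa a^{-2}$, where
\[
\Delta=\beta^2+\beta\one\{\rho<\ell\}+\sum_{v\text{ already scanned}}g(x-v).
\]
\end{lemma}
\begin{proof}
Take $x=0$. By scaling, $\iint_{\|y\|<\|z\|}e^{-aU}=\kappa a^{-2}$. The upper bound follows from $V(z)\ge\|z\|^d-b$. The lower bound is trivial if $\rho<\ell$. If $\rho=\ell$, then $T_a$ is at least the integral of $e^{-aU}$ over $\|y\|<\|z\|$ with two sets of pairs removed. The first consists of the pairs with $\max\{\|z\|,\|y-z\|\}\ge\ell$. There $U\ge L$, so these pairs contribute at most $e^{-aL/2}\iint e^{-aU/2}\le\beta^2$. The second consists of the remaining pairs with $y\in A$ or $z\in A$, and has measure at most $2\sum_vg(v)$.
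\end{proof}

\subsection{Path counting}

Call an edge {\em short} if its length is less than $\ell$. Call a path $x_0x_1\ldots x_m$ {\em direct} if its edges are short and there is no short edge from $x_i$ to $x_j$ with $j\ge i+2$. We begin with a coarse-graining argument of a standard kind.

\begin{lemma}\label{l:sub}
Let $\lambda\ge\frac12$, and consider any one of the graphs for ${\bf O}$, ${\bf B}$ and ${\bf U}$. Suppose that, for some $m$ with $d\le m\le n$, the expected number of direct paths of length $m$ from $0$ is at most $e^{-L}$. Then the graph does not percolate.
\end{lemma}
\begin{proof}
Tile $\R^d$ with cubes of side $m$. A {\em hole} is an open ball of radius $\ell$ containing no red point. A cube is {\em bad} if the centre of a hole, or the start of a direct path of length $m$, lies within $3m$ of it. Every hole contains a ball of volume $L/2$ centred on the grid $d^{-3/2}\Z^d$. So a cube is bad with probability at most $e^{O(d^2)}(e^{-L/4}+e^{-L})\le e^{-L/5}$. This event depends only on the points within $5m$ of the cube.

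The graph is locally finite. If it percolates, it therefore has an infinite path all of whose segments are shortest paths. Draw this path with straight edges. We claim that every cube it meets is bad. Consider the $m$ edges beginning with one that meets the cube. If they are all short, they form a direct path. If not, the first long one is a radius of an open ball free of red points, so each of its points is within $\ell$ of the centre of a hole. This proves the claim.

We thus have an infinite self-avoiding sequence of touching bad cubes. Index cubes by $\Z^d$, with the maximum norm. Let $Q_0$ be the first cube, and let $Q_{i+1}$ be the one following the last cube within distance $11$ of $Q_i$. The $Q_i$ are at mutual distance at least $12$, so their $5m$-neighbourhoods are disjoint, and there are at most $25^d$ choices at each step. Since $25^de^{-L/5}<1$, almost surely no such sequence exists.
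\end{proof}

\begin{proposition}\label{p:upper}
Fix $0<\delta<1/50$. For large $d$, $\lambda_{{\bf O},d}\le1-\kappa-e^{-\delta d}q$.
\end{proposition}
\begin{proof}
Let $\epsilon=e^{-\delta d}q$ and $\lambda=1-\kappa-\epsilon$. Given locations $x_0=0,x_1,\ldots,x_j$, perform out-scans about $x_0,\ldots,x_{j-1}$ in turn, looking only at red points and regarding $x_i$ as the parent of $x_{i+1}$. The path is direct when $x_{i+1}\in B_{x_i}\setminus\bigcup_{i'<i}B_{x_{i'}}$ for all $i<j$. For a quantity $F$ evaluated at $x=x_j$, write
\[
\langle F\rangle_j=\lambda^j\,\E\int F\,\one\{x_0\ldots x_j\text{ is direct}\}\,dx_1\cdots dx_j .
\]
Let $\zeta_j=\langle1\rangle_j$, with $\zeta_j=1$ for $j\le0$. The expected number of direct paths of length $j$ from $0$ is $\lambda^{-j}\zeta_j$. By~\eqref{one},
\begin{equation}\label{rec}
\zeta_{j+1}=\zeta_j-\langle e^{-\lambda u}\rangle_j,\qquad \langle e^{-\lambda w}\rangle_j=\lambda^2\langle T_\lambda\rangle_{j-1}.
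\end{equation}
In particular, $\zeta_j$ is non-increasing.

{\em Triangles.} Let $f\ge0$ be radial, and let $v$ be either $x_{j-m}$ or its red child. If $m\le k$, then $\langle f(x_j-v)\rangle_j$ is at most $\zeta_{j-m}\int fh_m$ or $\zeta_{j-m}\int fh_{m+1}$, respectively. To see this, drop every constraint on the later points except that steps have length at most $\ell$. If $m>k$, dropping constraints on the last $k$ steps gives the bound $\zeta_{j-k}\sup h_k\int f$. For $j\le n$, \Lm{vol} and~\eqref{g} now give $\langle\Delta\rangle_j\preceq\beta^2\zeta_{j-k}$. So, by \Lm{tri},
\begin{equation}\label{three}
\langle e^{-\lambda w}\rangle_j\ge\kappa\zeta_{j-1}-o(\epsilon)\zeta_{j-k-1}.
\end{equation}
Call $x_j$ {\em clear} if $\rho=\ell$, no earlier $x_i$ is within $3/4$ of $x_j$, and for $i<j-k$ neither $x_i$ nor its red child is within $R$ of $x_j$. The same estimates give $\langle\one\{\text{not clear}\}\rangle_j\preceq\beta\zeta_{j-k}$.

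{\em Quadrilaterals.} Let $\Omega$ be the set of triples $(z,y,y')$ with
\begin{gather*}
\tfrac34\le\|y\|<\|z\|\le1,\qquad \tfrac34\le\|y'-y\|<1,\qquad\|y'-z\|\le1,\\
\|y'\|>\ell,\qquad\|y-z\|>\ell .
\end{gather*}
We claim that $q\preceq|\Omega|$. Take $y'$ with $\sqrt{4/3}-\|y'\|\in[0,1/d]$. Take $y$ and $z$ within $1/d$ of the hyperplane bisecting $0y'$, at distance between $\sqrt{2/3}-3/d$ and $\sqrt{2/3}-2/d$ from the line $0y'$. A quarter of these pairs have $\|y\|<\|z\|$ and make an obtuse angle about that line, and all such triples lie in $\Omega$. Their measure is $e^{o(d)}(4/3)^{d/2}(2/3)^d=e^{o(d)}q$, as claimed.

Suppose that $x_{j-2}$ is clear, and translate it to $0$. The set $\Omega$ is rotation invariant. So, by \Lm{rot}, for at least half of $\Omega$ none of $z,y,y'$ is within $\ell$ of an earlier $x_i$ or of its red child. For such a triple the set
\[
B(0,1)\cup B(y,1)\cup\bigl(B(y,\ell)\cap B(y',\ell)\bigr)
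\]
has volume at most $3$ and contains no discovered red point. If its only red point is $z$, then $x_{j-1}=y$ and $x_j=y'$ extend the path directly, and at $x_j$ we have $w=\infty$ and $u\le1$. Since $u\le w$ always,
\begin{equation}\label{four}
\langle e^{-\lambda u}-e^{-\lambda w}\rangle_j\ge c|\Omega|\langle\one\{\text{clear}\}\rangle_{j-2}\ge4\epsilon\zeta_{j-2}-o(\epsilon)\zeta_{j-k-2}.
\end{equation}

Combining \eqref{rec}, \eqref{three} and~\eqref{four}, we find that
\[
\zeta_{j+1}\le(1-\kappa-4\epsilon)\zeta_j+\tfrac12\epsilon\zeta_{j-k-2}\qquad(2\le j\le n).
\]
Let $\sigma=1-\kappa-3\epsilon$. As $\sigma^{-k-2}\le2$, induction gives $\zeta_j\le\sigma^{j-2}$. Hence $\lambda^{-n}\zeta_n\le2e^{-2\epsilon n}\le e^{-L}$, and \Lm{sub} applies.
\end{proof}

\subsection{An approximate martingale}

An unscanned black point of a search is {\em free} if no other discovered point lies within $3/4$ of it and no discovered red point lies within $\ell$ of it. When a search stops, it may designate some of its free points as {\em exits}. We call the search {\em $m$-successful} if its tree is regular, no other point of the tree lies within $3/4$ of the root, and there are at least $m$ exits.

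Fix $\delta>0$, and assume in this subsection that
\begin{equation}\label{t}
t:=1-\lambda(1+\kappa)\ge e^{\delta d}q .
\end{equation}
Let $M=\lceil4d^4N/t\rceil$. The {\em out-search} uses out-scans, and keeps its unscanned black points in a first-in first-out queue, with siblings ordered by distance from their parent. It stops when the queue is empty, or the queue has at least $M$ points, or the tree is irregular, or $n$ scans have been made. All its free points are exits.

\begin{proposition}\label{p:mart}
Assume~\eqref{t}, and let $p$ be the probability that the out-search is $M/2$-successful. Then $|p-t|\preceq q$ and $(\theta_{{\bf O},d}(\lambda)-t)_+\preceq q$.
\end{proposition}
\begin{proof}
Let $Q$ be the final length of the queue, and let $\nu=\Prb(Q>0)$.

{\em Step 1: error terms.} Call a point in the queue {\em spoilt} if another discovered point lies within $3/4$ of it, or a discovered red point other than its sibling lies within $\ell$ of it. Such a red point is at tree distance at least $3$. So, by \eqref{count} and \Lm{vol}, the expected number of points that are spoilt at some time when the tree is regular is $\preceq q\E\tau$. Also, given any past, a scan produces on average at most $h_3(0)\preceq\beta$ close children. A point in the queue that is neither close nor spoilt is free.

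Let $x$ be about to be scanned. The tree is then regular, so $b\le N(\ell^2-1/400)^{d/2}\le1$. Let $b'=\sum_vh_2(x-v)$, summed over the scanned points other than the parent of $x$, and put
\[
\eta=h_4(0)+\Delta+\beta b+b'+\one\{x\text{ is spoilt}\}.
\]
By (R3), only points within tree distance $2k$ of $x$ contribute to these terms. The parent contributes at most $h_2$ of its displacement to $b$, and $\rho<\ell$ only if $x$ is close or spoilt. Hence \eqref{count}, \eqref{g} and \Lm{vol} give
\begin{equation}\label{eta}
\E\sum_{\rm scans}\eta\preceq q\,\E\tau .
\end{equation}
Moreover, for $\frac12\le a\le1$,
\begin{equation}\label{approx}
|T_a-\kappa a^{-2}|\le C\eta,\qquad 0\le e^{-au}-e^{-aw(x)}\le C\eta .
\end{equation}
The first estimate follows from \Lm{tri}. For the second, we may suppose that $x$ is not spoilt. Then $u\ge w(x)-b'$ if $x$ is close, and $u\ge L-1$ if it is not.

{\em Step 2: the duration.} Suppose that $\lambda\ge\frac12$. By \eqref{one}, \eqref{eta} and~\eqref{approx},
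\[
\E\sum_{\rm scans}e^{-\lambda u}\le\E\sum_{\rm scans}(\lambda T_\lambda+C\eta)\le(\kappa/\lambda+o(t))\E\tau .
\]
Since $1-\lambda-\kappa/\lambda\ge t-3\kappa(t+\kappa)=t-o(t)$, the first formula in~\eqref{one} gives $\E Q-1\ge\frac t2\E\tau$. The same inequality holds for $\lambda<\frac12$. In that case a scan has on average at least $2(1-e^{-u/2})$ black children, and $\E\sum e^{-u/2}=o(\E\tau)$ by Step 1.

On the other hand, $Q\le M+D$ unless the last scan violates (R1). The Poisson tail bound then gives $\E Q\le2M\nu+1$. Therefore
\begin{equation}\label{tau}
\E\tau\le4M\nu/t\preceq\nu/t^2 .
\end{equation}

{\em Step 3: a search that survives is usually successful.} We show that
\begin{equation}\label{fail}
0\le\nu-p\preceq q(1+\nu/t).
\end{equation}
By~\eqref{tau}, $\Prb(\tau=n)\preceq q^{-2}/n\le q$. In view of \Lm{tree}, it remains to consider regular trees with $Q\ge M$ in which at least $M/4$ points of the queue are spoilt, or at least $M/4$ are close. By Markov's inequality, the first event has probability $\preceq q\E\tau/M\preceq q\nu/t$.

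For the second, note that the queue is shorter than $M$ before time $\tau$, so all points of the final queue come from the last $M$ scans. At least $s=\lceil M/4D\rceil\ge d^2$ of these scans must have produced a close child. The probability of this is at most $n\binom Msh_3(0)^s\le n(4eDh_3(0))^s\le q$.

{\em Step 4: the martingale.} Let $a=\lambda+t=1-\lambda\kappa$. Give each black point $y$ the weight
\[
\phi(y)=1-t(1-e^{-aw(y)})\in[0,1],
\]
and let $W_j$ be the product of the weights in the queue after $j$ scans. Thus $W_0=1-t$. By the Poisson generating functional, the conditional mean of the product of the weights of the black children of $x$ is
\[
e^{-au}+\int_{B(x,\rho)\setminus A}\lambda e^{-aV(z)+tS_a(z)}\,dz=1-\frac ta(1-e^{-au})+\lambda tT_a+O(th_4(0)).
\]
Here we expanded $e^{tS_a}$ to first order, using $tS_a(z)\le aV(z)$ and $S_a(z)\le h_2(z-x)$. Subtracting $\phi(x)$ leaves
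\[
t\Bigl[\lambda T_a-\frac{\lambda\kappa}{a}(1-e^{-aw(x)})+\frac{e^{-au}-e^{-aw(x)}}{a}+O(h_4(0))\Bigr].
\]
This is $O(t\eta)$ by~\eqref{approx}, because $\kappa(a^{-2}-a^{-1})=O(\beta^2)$ and $\kappa e^{-aw(x)}\le\beta\one\{\rho<\ell\}$. The product of the other weights is at most $1$, so \eqref{eta} and~\eqref{tau} give
\begin{equation}\label{W}
|\E W_\tau-(1-t)|\preceq tq\,\E\tau\preceq q\nu/t .
\end{equation}

If $Q=0$ then $W_\tau=1$. If the search is successful then $W_\tau\le(1-t)^{M/2}\le q$. By~\eqref{fail},
\begin{equation}\label{rest}
\E(W_\tau\one\{Q>0\})\preceq q(1+\nu/t),
\end{equation}
and so $|\nu-t|\preceq q(1+\nu/t)$. By~\eqref{t}, this forces $\nu\le2t$. Hence $|\nu-t|\preceq q$ and $|p-t|\preceq q$.

Finally, let $W'_j$ equal $W_j$ until some scan reaches radius $\ell$, and $0$ from then on. This changes each one-step mean by at most $e^{-a(L-1)}\le tq$, so \eqref{W} also holds for $W'$. If $Q=0$ and no scan reached radius $\ell$, then the search has found every vertex that can be reached from $0$. Therefore $1-\theta_{{\bf O},d}(\lambda)\ge\E W'_\tau-\E(W_\tau\one\{Q>0\})$, and \eqref{W} and~\eqref{rest} complete the proof.
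\end{proof}

\subsection{Lattice percolation (\cite{GM},~\cite{HM},~\cite{Pen})}

It remains to join successful searches together. Rotation invariance will both steer them and keep them apart.

A {\em copy} of a search is the same rule, started from some black point and run in a configuration that need not be the true one. It is {\em genuine} if its black points are true black points, and every true red point in one of its balls is one of its red points. Each exit of a genuine copy of the out-search can be reached from its root in $\vec G_{\rm sec}$.

\begin{lemma}\label{l:glue}
Suppose that a search is $m$-successful with probability $p$, where $mp\ge d^4N$. Given that the search from $0$ is $m$-successful, the following holds with probability at least $1-Ce^{-d}$. It is the first of an infinite sequence of genuine $m$-successful copies with distinct roots, each later copy being rooted at an exit of an earlier one.
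\end{lemma}
\begin{proof}
{\em The scale.} By regularity, a successful search has at least $m/2N$ exits that are at least $R$ from each other and from the root. Their norms lie in $[R,2n)$, which is covered by $3d$ intervals $[r,2r)$. So there is a deterministic $r\ge R$ for which the following event $\mathcal E$ has probability at least $p/3d$: the search is successful, and has at least $m_1=m/(6dN)$ exits, pairwise at least $R$ apart, with norms in $[r,2r)$.

Let $\Pi(x)=\sqrt d\,(x_1,x_2)/r$, and tile the plane with unit squares. If $\xi$ is uniform on the unit sphere, then $\sqrt d\,(\xi_1,\xi_2)$ has density $\frac{d-2}{2\pi d}(1-\|\cdot\|^2/d)_+^{(d-4)/2}$, which is bounded below on the disc of radius $3$. Hence there is an absolute constant $0<c_0\le1$ with the following property. If $r\le\|y\|<2r$, then $\Pi(x+\Theta y)$ falls with probability at least $c_0$ in the square containing $\Pi(x)$, and likewise in each of its four neighbours. Put $s=\lfloor c_0m_1/8\rfloor$, $R_0=R^{1/4}$ and $R_1=R^{1/2}$.

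{\em Attempts.} We run copies one after another. All the points they discover are called {\em marks}, and $A$ is the union of all their balls. Certain exits are set aside as {\em seeds}, to serve as later roots. Apart from $s$ initial seeds, at most $4s$ seeds will project into any square. Every unused seed $x$ will satisfy three conditions:
\begin{enumerate}
\item[(a)] no other mark lies within $3/4$ of $x$, and no red mark lies within $\ell$;
\item[(b)] at most $N$ marks lie within $R_0$ of $x$;
\item[(c)] no other unused seed lies within $R_1$ of $x$.
\end{enumerate}
To make an {\em attempt} from a seed $x$, replace the configuration in $A$ by an independent Poisson configuration, and run the search from $x$ in the result. This whole configuration is Poisson and independent of the past. Abandon the attempt as soon as a point has more than $D$ children, or when it is about to scan a point within $2R_0$ of another unused seed. The other unused seeds then retain (a)--(c).

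Each attempt makes $e^{O(d)}$ marks, all within $2n$ of its root, and $s\le m\le Dn$. So only $e^{O(d)}$ old marks lie within $3n$ of $x$. The others play no part below.

An attempt has a target square, which contains $\Pi(x)$ or is a neighbour of the square that does. We say that the attempt {\em works} if it is not abandoned, it is successful, no new mark is within $\ell$ of an old mark other than $x$, and it has $4s$ exits that project into the target, are pairwise at least $R$ apart, and are more than $R_1$ from all old marks. These exits become seeds, and they satisfy (a)--(c). Such a copy is genuine. Indeed, its new points lie outside $A$, while the true red points in $A$ are old marks, and these miss all its balls, including the first by (a).

{\em The chance that an attempt works.} Without the rule for abandoning, the outcome has the law of an independent outcome rotated uniformly about $x$. Fix the unrotated outcome in $\mathcal E$, together with a set of exits as in the definition of $\mathcal E$. Each of these lands in the target with probability at least $c_0$. So, with probability at least $c_0/2$, at least $c_0m_1/2\ge4s$ of them do. We bound the three possible obstructions by \Lm{rot}.
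\begin{itemize}
\item A new mark falls within $\ell$ of an old mark other than $x$. At most $N^2$ such pairs have both points within $R_0$ of $x$, and both points are always at least $3/4$ from $x$. The probability is therefore at most $N^20.999^d+e^{O(d)}(\ell/R_0)^{d-1}$.
\item A new mark falls within $2R_0$ of another unused seed. By (c), the probability is at most $e^{O(d)}(2R_0/R_1)^{d-1}$.
\item A chosen exit falls within $R_1$ of an old mark. The probability is at most $e^{O(d)}(R_1/R)^{d-1}$.
\end{itemize}
All three bounds tend to $0$. So, whatever the past, an attempt works with probability at least $cp/d$. Since $sp/d\ge cd^2$, the chance that $s$ successive attempts all fail is at most $e^{-d}$.

{\em The lattice.} As initial seeds take $s$ exits of the first search, pairwise at least $R$ apart. Try them in turn, each aiming at its own square, until an attempt works. Declare its target {\em occupied}. An occupied square has $4s$ seeds, and we allot $s$ to each side. While some untested side separates an occupied square from an unoccupied one, test it: try its seeds in turn until one works, in which case the second square becomes occupied.

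Given the past, each test succeeds with probability at least $1-e^{-d}$. As in~\cite{GM}, the occupied set therefore dominates a cluster of bond percolation on $\Z^2$ with that parameter. By the Peierls bound, it is infinite with probability at least $1-Ce^{-d}$.
\end{proof}

\begin{proof}[Proof of \Th{main}]
Fix $0<\delta<1/50$ and let $\epsilon=e^{\delta d}q$. Suppose that $t=1-\lambda(1+\kappa)\ge\epsilon$. \Pp{mart} gives $p\ge t/2$, so \Lm{glue} applies to the out-search with $m=M/2$. Thus $\theta_{{\bf O},d}(\lambda)\ge p(1-Ce^{-d})>0$, and $|\theta_{{\bf O},d}(\lambda)-t|\preceq q$. Together with \Pp{upper}, this shows that
\[
1-\kappa-e^{\delta d}q\le\frac{1-\epsilon}{1+\kappa}\le\lambda_{{\bf O},d}\le1-\kappa-e^{-\delta d}q .
\]
For all $\lambda$ with $t<\epsilon$, monotonicity gives $\theta_{{\bf O},d}(\lambda)\le2\epsilon$. So $\theta_{{\bf O},d}(\lambda)=\max\{0,t\}+O(\epsilon)$ uniformly in $\lambda$. Since $1/\lambda_{{\bf O},d}=1+\kappa+O(\epsilon)$ and $\delta$ is arbitrary, the theorem follows.
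\end{proof}

\section{Bidirectional and undirected percolation}

Lemmas~\ref{l:sub} and~\ref{l:glue} also locate the other two thresholds. Below, $J_0,I_0,I_1,K_0,K_1$ are the usual Bessel functions, and $\gamma$ is Euler's constant.

\begin{theorem}
Let $x_{\bf B}$ be the first positive zero of $J_0$, and let $x_{\bf U}$ be the positive solution of $K_1(x)/I_1(x)=\gamma+\log(x/2)$. As $d\to\infty$,
\[
\lambda_{{\bf B},d}\to4/x_{\bf B}^2\approx0.692,\qquad\lambda_{{\bf U},d}\to4/x_{\bf U}^2\approx1.79 .
\]
\end{theorem}
\begin{proof}
Let the {\em type} of $x$ be $s(x)=\min\{L,\dist(x,\cP')^d\}$. Then $xy$ is a short edge exactly when $\|x-y\|^d<H(s(x),s(y))$, where $H=\min$ for ${\bf B}$ and $H=\max$ for ${\bf U}$. Let $\Lambda$ be the norm of the Hilbert--Schmidt operator with kernel $H$ on $L^2((0,\infty),e^{-s}ds)$. On $L^2(\lambda e^{-\lambda s}ds)$ the same kernel has norm $\Lambda/\lambda$. We compute $\Lambda$, and then show that it is the limit of the threshold.

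{\em The norm.} There is a positive $f$ with $\Lambda f(s)=\int H(s,s')f(s')e^{-s'}ds'$. Put $x_0=2/\sqrt\Lambda$ and $x=x_0e^{-s/2}$. For ${\bf B}$ we have $\Lambda f''=-e^{-s}f$, with $f(0)=0$ and $f'(\infty)=0$. So $f$ is a multiple of $J_0(x)$, and positivity gives $x_0=x_{\bf B}$. For ${\bf U}$ we have $\Lambda f''=e^{-s}f$, with $f'(0)=0$ and $f-sf'\to0$ at infinity. As $K_0(x)=-\log(x/2)-\gamma+O(x^2\log x)$ near $0$, the function $f$ is a multiple of $K_0(x)+(\gamma+\log(x_0/2))I_0(x)$. Now $f'(0)=0$ is the stated equation, whose solution is unique because $K_1/I_1$ is decreasing. In both cases $\frac12<\Lambda<2$.

{\em The upper bound.} Fix $\lambda\in(\Lambda,2]$ and $\sigma\in(\Lambda/\lambda,1)$, and let $m=d^4$. Given locations $x_0=0,x_1,\ldots,x_m$, let $F$ be the set of $j$ for which $x_j$ is within $1/10$ of an earlier location. Remove from each ball $B(x_j,\ell)$, $j\notin F$, its intersections with the other such balls. The resulting sets are disjoint, and each has lost volume at most $\eta=m(\ell^2-1/400)^{d/2}=o(1)$. Hence there are independent exponential variables $s_j$ of rate $\lambda$ with $s(x_j)\le s_j+\eta$ for $j\notin F$.

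Fix $F$, and integrate the resulting bound on the probability of a path of short edges over $x_m,\ldots,x_1$ in turn. The integral over $x_j$ is at most $m10^{-d}$ if $j\in F$, at most $H(s_{j-1},s_j)+\eta$ if $j-1,j\notin F$, and at most $L$ otherwise. There are at least $m-2|F|$ factors of the second kind. A run of $i$ of them has mean at most $(\Lambda/\lambda+\eta)^i\le\sigma^i$, and different runs are independent. So the expected number of paths is at most
\[
\sum_F\sigma^{m-2|F|}(mL10^{-d})^{|F|}\le2\sigma^m\le e^{-L},
\]
and \Lm{sub} rules out percolation.

{\em The lower bound.} Fix $\lambda<\Lambda$; constants may now depend on $\lambda$. Choose $\alpha>0$ so that the kernel $H$ on $L^2([\alpha,1/\alpha],\lambda e^{-\lambda s}ds)$ has norm $\mu>1$, and let $G=\lceil d^{2/3}\rceil$. We define a search by full scans. A scanned point is {\em accepted} if its type lies in $[\alpha,1/\alpha]$ and it is the root or is joined to its parent. After the root, we scan the black children of the accepted points of generations less than $G$, subject to the limit of $n$ scans. The exits are the free black children of accepted points of generation $G$ that lie within $\alpha^{1/d}$ of their parents.

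First run this rule in an ideal tree, with no limit on the scans and no requirement of freeness, in which each scan sees its own independent Poisson processes. The accepted points then form a multitype Poisson branching process. Its kernel is bounded above and away from zero, and so is its positive eigenfunction. The number of exits therefore has mean of order $\mu^G$ and, summing over last common ancestors, second moment $O(\mu^{2G})$. By the Paley--Zygmund inequality, there are at least $c\mu^G$ exits with probability at least $c$.

The ideal tree has on average $O(L^2\mu^G)=e^{o(d)}$ points, and with high probability all its edges are longer than $3/4$. Given its shape and edge lengths, the directions of the edges are independent and uniform. Placing the points one at a time and using \Lm{rot}, we see that with high probability any two points not adjacent in the tree are more than $\ell$ apart. On this event no scan finds a child in an earlier ball, or meets an old red point. So the true search can be coupled to agree with the ideal one, and all the exits are free.

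By \Lm{tree}, the search is thus $c\mu^G$-successful with probability at least $c/2$. Since $\mu^G/(d^4N)\to\infty$, \Lm{glue} applies. True types are at least the types seen by a genuine copy, so the accepted points of such a copy are joined to its root. If an exit is the root of a later successful copy, then both it and its parent have type at least $\alpha$, so they are joined as well. Hence the graph percolates for large $d$.
\end{proof}

\section{Concluding Remarks}

\Th{main} determines the exponential order of $1-\kappa_d-\lambda_{{\bf O},d}$, but not the subexponential factor. It gives $\theta_{{\bf O},d}(\lambda)\sim1-\lambda/\lambda_{{\bf O},d}$ whenever $\lambda_{{\bf O},d}-\lambda\ge0.77^d$. We expect this to remain true all the way up to the threshold, but we have not proved it.

\end{document}
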